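# A short soundness proof for real-analytic differential-algebraic dynamic logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Hellwig and Platzer [1] asserts that nine axioms for differential-algebraic programs are sound. Most of its proof concerns the ghost switching axiom. We prove that axiom, exactly as stated, by cutting a run at finitely many zeros and at the midpoints between them. We also treat the other eight axioms in full.

The theorem as printed in the arXiv version is false. Two axioms lack a condition on the initial state, and the two differentiation axioms need a convention on parameters. We give counterexamples and prove the corrected theorem. Our two initial conditions are necessary and sufficient, so they cannot be weakened.

## 1. Previous work and what is new

The logic dAL of [1] builds on Platzer's calculi [3, 4]. Its progress formula comes from Platzer and Tan [5], and its bounded ghost axiom from Tan and Platzer [6]. Conditions for passing between the domains of a switched ODE were studied in [7, 8].

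The only proof of the soundness theorem that I know is the one by its authors. All statements about [1] refer to the arXiv text of May 2025; I have not compared the proceedings text.

Hellwig, Qian and Platzer [2] later gave a different calculus, for $C^1$ traces. It has no switching axiom and only linear differential ghosts, so it does not give this theorem. It does guard its hidden-constraint axiom by $(e)'=0$, and it quantifies a ghost's initial derivative existentially. These choices anticipate the two initial conditions below.

This paper makes two contributions.

1. **A direct proof of ghost switching (Section 3).** The proof in [1] uses a lemma on monotone sequences of times and its corollary, a two-way characterization of progress, an intermediate value lemma for entry and exit formulas, and a three-case lemma on mode consistency. It then constructs a sequence of switching times. We replace this chain by one short lemma and one explicit partition. The finiteness principle behind the partition is classical and is also used in [1].

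2. **The correct statement (Sections 2 and 5).** Six axioms hold verbatim. A seventh holds verbatim under a hypothesis weaker than the one its original proof relies on. For the other two, we characterize the states in which they hold.

The arguments in Section 4 are the standard ones [1–4, 6]. They include the axiom DR, which the soundness proof in [1] omits.

We use no lemma of [1]. Beyond elementary calculus, we use three textbook facts, all of which the original proof also needs.

* **Quantifier elimination** [9]. Every first-order formula of real arithmetic is equivalent to a Boolean combination of sign conditions on finitely many polynomials.
* **Isolated zeros** [10]. A real-analytic function on an open interval is identically zero or has finitely many zeros in each compact subinterval.
* **Maximal solutions** [11]. Let $I\ni0$ be an open interval and let $f:I\times\mathbb R^m\to\mathbb R^m$ be real-analytic. The problem $\dot u=f(t,u)$, $u(0)=u_0$ has a real-analytic maximal solution on an open interval $J$ with $0\in J\subseteq I$. If $\sup J\in I$, then $u$ is unbounded on $[0,\sup J)$.

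## 2. Definitions and statement

### Semantics

The definitions are those of [1]. A *state* assigns a real number to every variable. Each variable $v$ has a differential symbol $v'$, which is an independent variable. The letters $x,y$ denote disjoint tuples of distinct unprimed variables.

As in the proof in [1], terms denote polynomials. The differential of a term is
$$(e)'=\sum_v v'\,\frac{\partial e}{\partial v},$$
summed over all variables.

The letters $F,G,H$ denote first-order formulas of real arithmetic, in which primed variables may occur. The letter $P$ denotes any formula, possibly with modalities. We write $v\notin P$ if the value of $P$ does not depend on $v$, and likewise for terms. This is the notion of free variable [3, Def. 7] adopted in [1].

A *flow in $x$* is a map $\varphi$ from an open interval to states such that

* $x(t):=\varphi(t)(x)$ is real-analytic,
* $\varphi(t)(x')=\dot x(t)$, and
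* all other variables are constant.

A *run* of the program $\{x\mid F\}$, or *$F$-run*, is the restriction of such a flow to an interval $[a,b]$ on which $F$ holds throughout. The case $a=b$ is allowed. The program leads from $\omega$ to $\nu$ if some run starts in $\omega$ and ends in $\nu$. By shifting time we may take the interval to be $[0,T]$.

The formula $[\alpha]P$ says that $P$ holds in every state to which $\alpha$ leads, and $\langle\alpha\rangle P$ says that it holds in some such state. The operators $\cup$ and $^*$ are choice and finite repetition, and $[?F]P$ means $F\to P$.

Restricting a run to a compact subinterval gives a run. Hence:

> **(R)** If $[\{x\mid F\}]P$ holds in $\omega$, then $P$ holds at every time of every $F$-run from $\omega$.

Let $P^-$ be $P$ evaluated after negating $x'$. With fresh tuples $z,z'$, define

$$
\begin{aligned}
\mathrm{Prog}(H)&\equiv\exists z\,\exists z'\,\bigl(x=z\land x'=z'\land\langle\{x\mid H\lor(x=z\land x'=z')\}\rangle\,x\ne z\bigr),\\
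\mathrm{Exit}(H)&\equiv(\mathrm{Prog}(\neg H)\land H)\lor(\mathrm{Prog}(H^-)^-\land\neg H),\\
\mathrm{Entry}(H)&\equiv(\mathrm{Prog}(H)\land\neg H)\lor(\mathrm{Prog}(\neg H^-)^-\land H),\\
\mathrm{Con}(F,G)&\equiv\mathrm{Exit}(F)\land\mathrm{Entry}(G)\to(F\leftrightarrow G).
\end{aligned}
$$

The axiom DI uses the standard differential $(P)'$ of an arithmetic formula in negation normal form:

* The atoms $e\ge0$ and $e>0$ have differential $(e)'\ge0$.
* The atoms $e=0$ and $e\ne0$ have differential $(e)'=0$.
* Both $P\land Q$ and $P\lor Q$ have differential $(P)'\land(Q)'$.
* Both $\forall w\,P$ and $\exists w\,P$ have differential $\forall w\,(P)'$, where $w$ is unprimed and outside $x$.

### The nine axioms

Write $h=h(x,x')$, $g=g(x,x',y)$, and
$$\alpha=\{x\mid F\},\qquad \beta=\{x,y\mid F\land y'=g\},\qquad \gamma=\{x\mid F\lor G\}.$$
Theorem 1 of [1] asserts that the following formulas hold in every state.

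$$
\begin{array}{lll}
\mathrm{DW}&[\alpha]F\\[2pt]
\mathrm{C}&[\{x\mid F\land G\}]P\leftrightarrow[\{x\mid G\land F\}]P\\[2pt]
\mathrm{DE}&[\{x\mid e=0\}]\,(e)'=0&(x'\notin e)\\[2pt]
\mathrm{DX}&[\alpha]P\to[?F]P\\[2pt]
\mathrm{DI}&(F\to[\alpha](P)')\to([?F]P\to[\alpha]P)&(x'\notin P)\\[2pt]
\mathrm{DR}&[\alpha]P\to\forall y\forall y'[\{x,y\mid F\land G\}]P&(y,y'\notin P,F)\\[2pt]
\mathrm{AG}&[\alpha]G(h)\to\bigl(\forall y\forall y'[\{x,y\mid F\land G(y)\}]P\to[\alpha]P\bigr)&(y,y'\notin P,F,G(\cdot),h)\\[2pt]
\mathrm{BDG}&[\beta](\|y\|^2\le h)\to([\alpha]P\leftrightarrow[\beta]P)&(y,y'\notin P,F,h)\\[2pt]
\mathrm{GS}&[\gamma](\mathrm{Con}(F,G)\land\mathrm{Con}(G,F))\to{}\\
&\quad\bigl((F\lor G\to[(\{x\mid F\}\cup\{x\mid G\})^*]P)\to[\gamma]P\bigr)
\end{array}
$$

The side condition of DI is understood to apply to each term of $P$.

A *parameter* of an instance of DE or DI is a variable outside $x$ on which one of the differentiated terms depends. A state satisfies the *parameter condition* if $a'=0$ for every parameter $a$. The proofs of DE and DI in [1] rest on its Differential Lemma, which assumes that there are no parameters at all. In that case the condition is vacuous.

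> **Theorem.**
>
> 1. DW, C, DX, DR, AG and GS hold in every state.
> 2. BDG holds in a state if and only if $y'=g\lor[\alpha]P$ holds there.
> 3. In every state satisfying the parameter condition, DI holds, and DE holds if and only if $e=0\to(e)'=0$ holds.

Section 5 shows that none of these qualifications can be dropped.

## 3. Ghost switching

**Lemma.** Let $\varphi$ be a flow, let $K$ be a compact interval of positive length in its domain, and let $t$ be an endpoint of $K$. Suppose that $H$ is false at time $t$ and true on $K\setminus\{t\}$. Then $\varphi(t)$ satisfies $\mathrm{Prog}(H)$ if $t=\min K$, and $\mathrm{Prog}(H^-)^-$ if $t=\max K$.

*Proof.* Let $t=\min K$. If $x$ were constant on $K$, then $x'$ would vanish on $K$. The whole state would then be constant, and $H$ could not change its truth value. So $x(s)\ne x(t)$ for some $s\in K$. Give $z,z'$ the values $x(t),\dot x(t)$. Then $\varphi$ on $[t,s]$ witnesses the diamond in $\mathrm{Prog}(H)$.

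If $t=\max K$, apply the first case to $H^-$ and to the flow obtained from $\varphi$ by reversing time and negating $x'$. ∎

**Proof of GS.** Assume both premises in $\omega$, and let $\varphi$ on $[0,T]$ be an $(F\lor G)$-run from $\omega$. Then $F\lor G$ holds in $\omega$. By the second premise, it suffices to cut $\varphi$ into finitely many $F$-runs and $G$-runs. If $T=0$, no pieces are needed.

*The partition.* Write $F$ and $G$ as Boolean combinations of sign conditions on finitely many polynomials. Along $\varphi$, these polynomials are analytic functions of time. Let $Z$ consist of $0$, $T$, and the zeros in $[0,T]$ of those functions that are not identically zero. Then $Z$ is finite, and all signs are constant strictly between consecutive points of $Z$.

Cut $[0,T]$ at the points of $Z$ and at the midpoints between consecutive ones. Each closed piece $K$ has an endpoint $t\in Z$ such that $F$ and $G$ have constant truth values on $K\setminus\{t\}$.

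*Each piece lies in one mode.* Some $A\in\{F,G\}$ holds at $t$, and some $B\in\{F,G\}$ holds on $K\setminus\{t\}$. Suppose that neither holds on all of $K$. Then $\{A,B\}=\{F,G\}$, and both $\neg A$ and $B$ are false at $t$ and true on $K\setminus\{t\}$.

Apply the Lemma to $\neg A$ and to $B$. By the definitions of exit and entry, $\varphi(t)$ satisfies

* $\mathrm{Exit}(A)\land\mathrm{Entry}(B)$ if $t=\min K$, through their first disjuncts;
* $\mathrm{Exit}(B)\land\mathrm{Entry}(A)$ if $t=\max K$, through their second disjuncts.

By the first premise and (R), both consistency formulas hold at $t$. In either case they give $A\leftrightarrow B$ at $t$. But $A$ is true there and $B$ is false, a contradiction. ∎

## 4. The other axioms

Fix a state $\omega$.

### DW, C and DX

Every $F$-run ends in a state satisfying $F$, which gives DW. The constraints $F\land G$ and $G\land F$ have the same runs, which gives C.

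If $F$ holds in $\omega$, take the flow through $\omega$ with $x(t)=\omega(x)+t\,\omega(x')$. Its restriction to $[0,0]$ is an $F$-run from $\omega$ to $\omega$. This gives DX. ∎

### DE and DI

Assume the parameter condition in $\omega$. Along a flow $\varphi$ through $\omega$, every parameter $a$ is constant and $a'$ stays zero. For each differentiated term $e$, the chain rule therefore gives
$$\frac{d}{dt}\,e(\varphi(t))=(e)'(\varphi(t)).\tag{1}$$

**DE.** If DE holds in $\omega$, then DX gives $e=0\to(e)'=0$. Conversely, assume this implication and take an $(e=0)$-run from $\omega$ on $[0,T]$. If $T=0$, the implication gives $(e)'=0$ at its end. If $T>0$, then $e(\varphi(t))$ vanishes on $[0,T]$, so its derivative vanishes at $T$. By (1), $(e)'=0$ there. ∎

**DI.** Assume both premises and take an $F$-run from $\omega$ on $[0,T]$. Then $F$ holds in $\omega$. Hence $P$ holds at time $0$, and by (R), $(P)'$ holds on $[0,T]$.

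By induction on $P$, whenever $(P)'$ holds on $[0,T]$, truth of $P$ passes from time $0$ to time $T$:

* For $e\ge0$ and $e>0$, equation (1) makes $e$ nondecreasing.
* For $e=0$ and $e\ne0$, it makes $e$ constant.
* For $\land$ and $\lor$, the induction hypothesis applies to both subformulas.
* For a quantifier over $w$, it applies to the flow with $w$ set to any fixed real value. ∎

### DR, AG and BDG

We use two operations on flows.

* *Freezing.* In a flow in $(x,y)$, replace the values of $y,y'$ by the constants $\omega(y),\omega(y')$. This gives a flow in $x$.
* *Lifting.* In a flow $\varphi$ in $x$, replace the values of $y,y'$ by $u(t),\dot u(t)$, where $u$ is analytic on an open subinterval of the domain. This gives a flow $\varphi^u$ in $(x,y)$ on that subinterval.

Both operations change only $y$ and $y'$. By the side conditions, they preserve the values of $F$, $P$ and $h$ at every time.

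**DR.** Assume $[\alpha]P$ in $\omega$. Take a run of $\{x,y\mid F\land G\}$ from a state that differs from $\omega$ at most in $y,y'$. Freezing turns it into an $F$-run from $\omega$. That run ends in $P$, so the original does too. ∎

**AG.** Assume both premises and take an $F$-run $\varphi$ from $\omega$. By (R), $G(h)$ holds throughout the run. The function $u(t)=h(\varphi(t))$ is analytic on the domain of the flow. So $\varphi^u$ gives a run of $\{x,y\mid F\land G(y)\}$ from a state that differs from $\omega$ at most in $y,y'$. That run ends in $P$, so $\varphi$ does too. ∎

**BDG.** If $y'\ne g$ in $\omega$, then $\beta$ has no run from $\omega$. Both boxes over $\beta$ are then true, and BDG reduces to $[\alpha]P$. It remains to prove BDG when $y'=g$ in $\omega$.

The implication $[\alpha]P\to[\beta]P$ follows from DR. For the converse, assume $[\beta](\|y\|^2\le h)$ and $[\beta]P$. Take an $F$-run $\varphi$ from $\omega$ on $[0,T]$. On the open domain of its flow, consider
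$$\dot u=g(x(t),\dot x(t),u),\qquad u(0)=\omega(y),$$
and let $u$ be the maximal solution, with domain $J$.

Since $y'=g$ in $\omega$, we have $\varphi^u(0)=\omega$. Thus for every $s\in J\cap[0,T]$, the restriction of $\varphi^u$ to $[0,s]$ is a run of $\beta$ from $\omega$. Consequently
$$\|u(s)\|^2\le h(\varphi(s))\le\max_{0\le t\le T}h(\varphi(t)).$$
If $\sup J\le T$, this bounds $u$ on $[0,\sup J)$, contrary to the fact on maximal solutions. Hence $T\in J$, and $\varphi^u$ on $[0,T]$ is a run of $\beta$ from $\omega$. It ends in $P$, so $\varphi$ does too. ∎

This completes the proof of the Theorem.

## 5. Why the corrections are necessary

In these examples $x$ and $y$ are single variables.

**DE is false as printed.** Take $e=x$ and a state with $x=0$ and $x'=1$. The run of duration zero ends in a state with $(e)'=1$.

Moreover, DE and DX together yield $x=0\to x'=0$. This invalid formula contains no continuous program. So no change to the semantics of continuous programs can make the printed list sound.

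**BDG is false as printed.** Take $F\equiv(x'=1)$, $P\equiv(x\le0)$ and $g=h=0$. Start in a state with $x=y=0$ and $x'=y'=1$. Then $\beta$ has no run, so both boxes over $\beta$ are true. But $\alpha$ reaches $x=1$, so $[\alpha]P$ is false.

**The parameter condition cannot be omitted.** For DI, take $F\equiv(x'=-1)$ and $P\equiv(x+a\ge0)$. Start with $x=a=0$, $x'=-1$ and $a'=1$. Then $P$ holds initially, and $(P)'\equiv(x'+a'\ge0)$ holds along every run. Yet $P$ fails along $x(t)=-t$ for $t>0$.

For DE, take $e=ax$ and start with $x=a=0$ and $x'=a'=1$. Both $e$ and $(e)'$ vanish initially. Along $x(t)=t$ we have $e=0$, but $(e)'=t$.

**The resulting calculus.** By the Theorem, all nine axioms become sound after three changes:

1. Add the premise $e=0\to(e)'=0$ to DE.
2. Add the premise $y'=g\lor[\alpha]P$ to BDG. In practice one uses the simpler sufficient premise $y'=g$.
3. If an instance of DE or DI has parameters, add the premise $a'=0$ for each parameter $a$.

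The semantics and the other six axioms, including ghost switching, remain unchanged.
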